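\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\len}{\mathit{len}}

\begin{document}

\title{Finding an odd hole in a graph on a surface in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hsu showed in 1987 that planar perfect graphs can be recognized in $O(n^3)$ time. We bring this down to $O(n)$, and obtain the same bound on every fixed surface, both for recognizing perfect graphs and for finding an odd hole. Our algorithm divides the graph into levels. We prove that if there is an odd hole at all, then there is one within $17$ consecutive levels, and these induce a graph of bounded treewidth. The proof rests on a parity lemma, valid in all graphs, that reroutes an odd hole through two connected sets. The method also shows that on a fixed surface we can decide in $f(k)\,n$ time whether deleting $k$ vertices makes a graph perfect. This problem is W[2]-hard in general graphs.
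\end{abstract}

\section{Background and motivation}

An {\em odd hole} is an induced cycle of odd length at least five, and an {\em odd antihole} is an induced subgraph whose complement is such a cycle. By the Strong Perfect Graph Theorem \cite{crst}, a graph is perfect exactly when it contains neither. Perfect graphs can be recognized in polynomial time \cite{cclsv}, and so can graphs with no odd hole \cite{csss}, but the exponents are large. The algorithm of Chiu, Lai, and Lu \cite{cll} takes $O(mn^5)$ time on a graph with $n$ vertices and $m$ edges.

The planar case was solved much earlier. Hsu \cite{hsu} gave a decomposition theorem for planar perfect graphs, and with it an $O(n^3)$ recognition algorithm. As far as we know this bound has not been improved since (see the account in \cite{cook}). For plane near-triangulations, Salam, Babu, and Murali Krishnan \cite{sbk} found a local characterization of perfection that can be tested in $O(n^2)$ time. For other surfaces we know only of methods designed for much larger classes, such as graphs of bounded clique number \cite{cclvz}. We give an optimal bound for every surface:

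\begin{theorem}\label{thm:main}
Fix $g\geq 0$. Given an $n$-vertex graph $G$ of Euler genus at most $g$, in $O(n)$ time we can find an odd hole in $G$ or report that there is none. In the same time we can decide whether $G$ is perfect, and find an odd hole or odd antihole if it is not.
\end{theorem}

Our structural result survives the deletion of a few vertices, which lets us handle graphs that are close to perfect. Heggernes, van 't Hof, Jansen, Kratsch, and Villanger \cite{hhjkv} proved that deleting $k$ vertices to obtain a perfect graph is W[2]-hard. On a surface it is fixed-parameter tractable:

\begin{theorem}\label{thm:deletion}
Fix $g\geq 0$. There is a computable function $f$ with the following property. Given $k$ and an $n$-vertex graph $G$ of Euler genus at most $g$, in $f(k)\,n$ time we can find a smallest set $S$ such that $G-S$ is perfect, or report that every such set has more than $k$ vertices. The same holds with ``has no odd hole'' in place of ``is perfect''.
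\end{theorem}

Subdividing every edge twice turns odd cycle transversal into this problem. So Theorem \ref{thm:deletion} extends the linear-time planar bipartization theorem of Fiorini, Hardy, Reed, and Vetta \cite{fhrv}.

Cutting an embedded graph into slabs of bounded treewidth is the technique of Baker \cite{baker} and Eppstein \cite{eppstein00}. It normally finds only patterns of bounded size, and our contribution is to show that it finds odd holes too. Rerouting through nested cycles is also familiar. Kami\'nski and Nishimura \cite{kn} use it to find induced paths of given parity in planar graphs in polynomial time. Golovach, Kolliopoulos, Stamoulis, and Thilikos \cite{gkst} obtain linear time on surfaces for problems in which every sufficiently insulated vertex is irrelevant. Our problem does not have that property, since the only odd holes may be deep inside the graph.

\section{The easy cases: Bounded treewidth and antiholes}

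We treat the two versions of each theorem together. An {\em obstruction} means either an odd hole throughout, or an odd hole or odd antihole throughout.

A vertex set $X$ induces an odd hole precisely if $G[X]$ is connected, $2$-regular, triangle-free and not bipartite. This can be expressed in monadic second-order logic. So can the same statement about the complement of $G[X]$, and hence so can the statement that $G-S$ has no obstruction.

For a fixed monadic second-order formula with one free set variable, a smallest set satisfying it can be found in linear time in graphs of bounded treewidth, with computable dependence on the treewidth \cite{als,bodlaender,courcelle}. This gives the following.

\begin{lemma}\label{lem:mso}
There is a computable function $f_0$ such that, for an $n$-vertex graph $G$ of treewidth at most $t$, we can do each of the following in $f_0(t)\,n$ time:
\begin{itemize}
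\item find an obstruction in $G$ or report that there is none;
\item find a smallest set $S$ such that $G-S$ has no obstruction.
\end{itemize}
\end{lemma}

Odd antiholes cause no trouble, because they have diameter two. The difficulty is with odd holes, which can be spread over the whole graph. Obstructions are connected, so we can work with one component at a time. From now on $G$ is simple and connected, and has at least one edge.

\section{The structure of embedded graphs}

Since $g$ is fixed, $G$ has $O(n)$ edges, and Mohar's algorithm \cite{mohar} gives in $O(n)$ time a cellular embedding of $G$ in a surface $\Sigma$ of Euler genus at most $g$.

\subsection{Levels}

Place a new {\em face vertex} in each face of $G$, and join it to every corner of the boundary walk of that face. The result is a loopless multigraph $G^+$ with $O(n)$ edges. Each of its faces is a triangle with three distinct vertices.

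We use a tree-cotree decomposition of $G^+$ \cite{eppstein03}. Let $T$ be a breadth-first search tree of $G^+$ with root $r$. Choose a spanning tree of the dual graph using only duals of edges outside $T$. By Euler's formula, at most $g$ edges belong to neither tree. Let $\Gamma$ be the subgraph consisting of $r$, these edges, and the paths in $T$ from $r$ to their ends. Then:
\begin{itemize}
\item $\Gamma$ is connected, and $\Sigma\setminus\Gamma$ is an open disc;
\item $V(\Gamma)$ is covered by at most $2g+1$ shortest paths of $G^+$ that start at $r$ and lie in $\Gamma$.
\end{itemize}
When $\Sigma$ is the sphere, $\Gamma$ is just the vertex $r$.

The {\em level} $\lambda(v)$ of a vertex $v$ is its distance in $G^+$ from $V(\Gamma)$. All levels can be computed in $O(n)$ time, and the levels of adjacent vertices differ by at most one. We write $G^+[\lambda>i]$ for the subgraph induced by the vertices of level greater than $i$, and similarly for other conditions. A {\em slab of width $w$} is the subgraph of $G$ induced by its vertices in $w$ consecutive levels.

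\subsection{Frontiers}

The only purpose of $\Gamma$ is to ensure that deep parts of the graph are cut off by connected sets.

\begin{lemma}\label{lem:frontier}
Let $i\geq 1$ and let $K$ be a component of $G^+[\lambda>i]$. There is a set $D\subseteq V(G)$ such that
\begin{itemize}
\item $G[D]$ is connected,
\item every vertex of $D$ has level $i-1$, $i$, or $i+1$, and
\item every path in $G$ with one end in $K$ and the other outside $K$ meets $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the set of vertices of $G^+$ outside $K$ that have a neighbour in $K$. They all have level $i$. We first show that $G^+[N]$ is connected.

The graph $G^+[\lambda\leq i]$ is connected, and every component of $G^+[\lambda>i]$ has a neighbour in it. Thus both $K$ and $G^+-V(K)$ are connected, and the set $F$ of edges between them is a minimal edge cut.

Each triangular face contains either no edge of $F$ or two. In the second case, draw an arc across the face joining the midpoints of those two edges. The arcs form disjoint simple closed curves. A face containing an arc has a vertex in $K$, so all its vertices have level at least one, and its closure is disjoint from $\Gamma$. Each curve therefore lies in the open disc $\Sigma\setminus\Gamma$, and separates $\Sigma$. The edges that it crosses form a nonempty edge cut contained in $F$. By the minimality of $F$ there is only one curve.

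Consecutive edges crossed by this curve lie in a common triangle, so their ends in $N$ are equal or adjacent. Every vertex of $N$ is an end of such an edge. Hence $G^+[N]$ is connected.

Obtain $D$ from $N$ by replacing each face vertex with the set of its neighbours. No two face vertices are adjacent, and the neighbours of a face vertex induce a connected subgraph of $G$. So $G[D]$ is connected, and its levels are as claimed. A path in $G$ that leaves $K$ does so at a vertex of $N\cap V(G)\subseteq D$.
\end{proof}

We call $D$ the {\em frontier} of $K$.

\subsection{Slabs}

For slabs that avoid level zero, bounded treewidth follows from Eppstein's results \cite{eppstein00}. The slabs that meet $\Gamma$ need a little more, so we give an argument that covers both cases.

Let $\Lambda_q$ be the $q\times q$ grid with parallel diagonals added, one in each square, and with one corner joined to all other boundary vertices. We use the following special case of a theorem on apex-minor-free graphs.

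\begin{theorem}[Fomin, Golovach, and Thilikos \cite{fgt}]\label{thm:fgt}
For every $g$ there is a constant $c$ such that every connected graph of Euler genus at most $g$ and treewidth at least $cq$ can be contracted to $\Lambda_q$.
\end{theorem}

\begin{lemma}\label{lem:balls}
Let $H$ be a connected graph of Euler genus at most $g$. Suppose $H$ has a path decomposition in which every bag is covered by $p$ balls of $H$ of radius $\rho$. Then $H$ has treewidth less than $cq$, where $q=(p+2)(2\rho+1)+1$.
\end{lemma}

\begin{proof}
Otherwise $H$ contracts to $\Lambda_q$. Remove the first and last $2\rho+1$ rows and columns. This leaves a central grid with $p(2\rho+1)+1$ rows and as many columns. A {\em cross} is the union of a row and a column of the central grid.

The preimages of the crosses in $H$ are connected and pairwise intersect. Each meets an interval of bags, and these intervals pairwise intersect, so some bag meets all the preimages. Contraction does not increase distances. Therefore $p$ balls of radius $\rho$ in $\Lambda_q$ together meet every cross.

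A ball of radius $\rho$ that meets the central grid contains no boundary vertex of $\Lambda_q$. It therefore meets at most $2\rho+1$ rows and at most $2\rho+1$ columns. So some central row and some central column avoid all $p$ balls, a contradiction.
\end{proof}

\begin{corollary}\label{cor:slab}
For fixed $g$, every slab of width $w$ has treewidth $O(w)$.
\end{corollary}

\begin{proof}
Let the levels of the slab be $a,\ldots,a+w-1$, and let $H=G^+[\lambda<a+w]$.

If $a\geq 1$, contract the connected subgraph $G^+[\lambda<a]$ of $H$ to a vertex. The result contains the slab and has radius at most $w$. Apply Lemma \ref{lem:balls} with a single bag.

Now let $a=0$. For each $v\in V(H)$ choose a nearest vertex $\pi(v)$ of $\Gamma$, and let $h(v)$ be the distance in $G^+$ from $r$ to $\pi(v)$. If $uv$ is an edge of $H$, then $\pi(u)$ and $\pi(v)$ are at distance less than $2w$, so $|h(u)-h(v)|\leq 2w$. Hence the sets
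$$X_j=\{v\in V(H)\mid j\leq h(v)\leq j+2w\},\qquad j=0,1,\ldots,$$
form a path decomposition of $H$. If $v\in X_j$, then $\pi(v)$ lies on one of the at most $2g+1$ shortest paths covering $V(\Gamma)$. The vertex of this path at distance $j$ from $r$ is within distance $3w$ of $v$ in $H$. Apply Lemma \ref{lem:balls} with $p=2g+1$ and $\rho=3w$.
\end{proof}

\section{A proof sketch}

The algorithm for Theorem \ref{thm:main} applies Lemma \ref{lem:mso} to every slab of width $17$. Each vertex lies in at most $17$ of these slabs, so the running time is linear. What needs proof is that an odd hole cannot escape all of them.

An odd hole $C$ that meets many levels crosses two frontiers that are far apart, an outer one and an inner one. Suppose for the moment that it crosses each just twice. We can then form three new holes. The first is the part of $C$ outside the inner frontier, closed up by a path in that frontier. The second is the part of $C$ inside the outer frontier, closed up in the same way. The third consists of the two parts of $C$ between the frontiers, closed up by both paths. The three lengths add up to the length of $C$ modulo two. So one of the new holes is odd, and it omits part of $C$.

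In general $C$ may cross each frontier many times, and a vertex of a frontier may have many neighbours in $C$. Section \ref{sec:reroute} gives a parity count that deals with all such cases at once. In Section \ref{sec:narrow} we mark every sixth level and apply the count to an odd hole with as few marked vertices as possible. Deleting $k$ vertices damages frontiers in at most $k$ of the bands between marked levels, so slabs of width $O(k)$ are enough for Theorem \ref{thm:deletion}.

\section{Rerouting an odd hole}\label{sec:reroute}

Nothing in this section depends on an embedding. Two vertex sets {\em touch} if they intersect or some edge joins them. We write $\len(P)$ for the number of edges of a path or cycle $P$. All congruences are modulo two.

The proof begins by counting sectors, as in the standard treatment of wheels and pyramids in odd-hole-free graphs (see \cite{cclsv}). With one connected set this count does not produce an odd hole, but with two it does.

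\begin{lemma}\label{lem:reroute}
Let $C$ be an odd hole in a graph $H$, let $Z\subseteq V(C)$, and call the components of $C-Z$ {\em segments}. Let $D_1$ and $D_2$ induce connected subgraphs of $H$, and suppose that
\begin{enumerate}
\item no two of $D_1$, $D_2$, and $Z$ touch, and
\item each of $D_1$ and $D_2$ touches at least two segments, but no segment touches both.
\end{enumerate}
Then $H[V(C)\cup D_1\cup D_2]$ contains an odd hole that omits a vertex of $Z$.
\end{lemma}

\begin{proof}
Suppose not. Then every induced cycle of length at least four in this subgraph that omits a vertex of $Z$ is even.

For $i=1,2$, let $Q_i$ be a shortest path in $H[D_i]$ that touches at least two segments. It may be a single vertex. If it is not, then minimality implies that each end touches exactly one segment, that these two segments differ, that no internal vertex touches a segment, and that $Q_i$ is induced.

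The path $Q_i$ is disjoint from $C$. To see this, suppose $q\in V(Q_i)\cap V(C)$. Neither $q$ nor its neighbours in $C$ are in $Z$, so $q$ touches its own segment and no other. Then $q$ has a neighbour in $Q_i$, and this neighbour touches the same segment. This contradicts the description of $Q_i$ above.

If $Q_i$ touches a segment $B$, then exactly one vertex of $Q_i$ has neighbours in $B$. Call the minimal subpath of $B$ containing these neighbours an {\em $i$-interval}. It may be a single vertex. All neighbours of $Q_i$ in $C$ lie in $i$-intervals, and each segment contains at most one interval of either kind.

Let $r_i\geq 2$ be the number of $i$-intervals, and put $\kappa_i=|V(Q_i)|+1$. An end of one $i$-interval and an end of another are joined by a path of length $\kappa_i$ with interior $Q_i$. Either $Q_i$ is a single vertex and $\kappa_i=2$, or else $r_i=2$. In both cases
\begin{equation}\label{eq:even}
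r_i\kappa_i\equiv 0 .
\end{equation}

A {\em gap} is a subpath of $C$ that joins ends of two consecutive intervals and has no internal vertex in an interval. Each gap has an internal vertex in $Z$, so it has length at least two. The gaps and intervals partition $E(C)$. An {\em $i$-sector} is defined in the same way as a gap, but using only the $i$-intervals. We compute the parity of the total length of the gaps in two ways.

\medskip
\noindent{\bf First count: The total length of the gaps is odd.}

Let $P$ be an $i$-sector. Its ends lie in different $i$-intervals, and no internal vertex has a neighbour in $Q_i$. There is at least one other $i$-sector, so the ends of $P$ are nonadjacent. Hence $V(P)\cup V(Q_i)$ induces a cycle of length $\len(P)+\kappa_i\geq 4$. This cycle omits a vertex of $Z$ in the other sector, and is therefore even. Thus
\begin{equation}\label{eq:sector}
\len(P)\equiv\kappa_i\quad\text{for every $i$-sector $P$.}
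\end{equation}

There are $r_i$ such sectors, so by (\ref{eq:even}) their total length is even. The $i$-sectors and $i$-intervals partition $E(C)$, and $C$ is odd. So the total length of the $i$-intervals is odd. This holds for both $i=1$ and $i=2$, so the total length of all the intervals is even, and that of the gaps is odd.

\medskip
\noindent{\bf Second count: The total length of the gaps is even.}

Let $a_i$ be the number of gaps joining two $i$-intervals. Each of these is an $i$-sector, so (\ref{eq:sector}) applies to it. The other gaps are {\em mixed}. Their number is even and positive, and we list them in cyclic order as $M_1,\ldots,M_{2h}$. Every interval is incident with two gaps, so $2r_i=2a_i+2h$, that is, $r_i=a_i+h$.

Fix $j$ with $1\leq j\leq h$. We claim that no interval is incident with both $M_j$ and $M_{j+h}$. If $h\geq 2$, this holds because they are not consecutive among the mixed gaps. If $h=1$, an $i$-interval incident with both would be the only $i$-interval, whereas $r_i\geq 2$.

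It follows that each of the two parts of $C$ between $M_j$ and $M_{j+h}$ contains another gap. In particular $M_j$ and $M_{j+h}$ do not touch. They have ends in two different $1$-intervals, which are joined through $Q_1$, and ends in two different $2$-intervals, which are joined through $Q_2$. There are no other edges from these gaps to $Q_1\cup Q_2$, and $Q_1$ does not touch $Q_2$. Therefore $M_j$, $M_{j+h}$, $Q_1$, and $Q_2$ together induce a cycle of length at least four. It omits a vertex of $Z$ in another gap, so it is even:
$$\len(M_j)+\len(M_{j+h})\equiv\kappa_1+\kappa_2 .$$

The total length of the gaps is thus congruent to
$$a_1\kappa_1+a_2\kappa_2+h(\kappa_1+\kappa_2)=r_1\kappa_1+r_2\kappa_2 ,$$
which is even by (\ref{eq:even}). This contradicts the first count.
\end{proof}

\section{Confining an odd hole to a slab}\label{sec:narrow}

We return to the embedded graph $G$. In the next theorem the levels are those of $G$, and do not depend on $S$.

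\begin{theorem}\label{thm:narrow}
Let $S$ be a set of at most $k$ vertices of $G$. If $G-S$ has an odd hole, then it has one that lies in a slab of width $6k+17$.
\end{theorem}

\begin{proof}
Call a level {\em marked} if it is a multiple of six, and call a vertex marked if its level is. For $j\geq 0$, {\em band $j$} consists of the levels $6j+1,\ldots,6j+5$. Choose an odd hole $C$ of $G-S$ with as few marked vertices as possible, and let $Z$ be the set of its marked vertices.

The levels met by $C$ form an interval of integers. If this interval contains at most $k+2$ multiples of six, then it has at most $6(k+2)+5=6k+17$ elements, and we are done.

Otherwise $C$ has vertices $s$ and $t$ with $\lambda(s)=6a$ and $\lambda(t)=6(a+k+2)$ for some $a\geq 0$. There are $k+2$ bands between these two levels, and at least two of them contain no vertex of $S$. Let these be bands $j_1$ and $j_2$. For $i=1,2$, let $K_i$ be the component of $G^+[\lambda>6j_i+3]$ that contains $t$, and let $D_i$ be its frontier.

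By Lemma \ref{lem:frontier}, $D_i$ is connected and lies in levels $6j_i+2,\ldots,6j_i+4$. So it is disjoint from $S$, and it touches only vertices in band $j_i$. In particular no two of $D_1$, $D_2$, and $Z$ touch. Each component of $C-Z$ lies in a single band, so none touches both $D_1$ and $D_2$.

Since $t\in K_i$ and $s\notin K_i$, both of the $s$-$t$ paths in $C$ meet $D_i$. As $s,t\in Z$, this shows that $D_i$ touches at least two components of $C-Z$.

Lemma \ref{lem:reroute}, applied in $G-S$, now gives an odd hole within $V(C)\cup D_1\cup D_2$ that omits a vertex of $Z$. The sets $D_1$ and $D_2$ contain no marked vertices. So the new hole has fewer marked vertices than $C$, a contradiction.
\end{proof}

An odd antihole has diameter two, so it meets at most three consecutive levels. Together with Theorem \ref{thm:narrow} this gives the statement that we need.

\begin{corollary}\label{cor:local}
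Let $|S|\leq k$. If $G-S$ has an obstruction, then it has one in a slab of width $6k+17$. In particular, $G$ is perfect precisely if every slab of width $17$ is perfect.
\end{corollary}

\section{Completing the proof}

For a given width $w$, each vertex and each edge of $G$ lies in at most $w$ slabs. After bucketing the vertices and edges by level, we can therefore construct all the nonempty slabs of width $w$ in $O(wn)$ time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute the embedding, the levels, and the slabs of width $17$. By Corollary \ref{cor:slab} these slabs have bounded treewidth, and their total size is $O(n)$. By Lemma \ref{lem:mso} we can search all of them for an obstruction in $O(n)$ time.

Slabs are induced subgraphs, so an obstruction in a slab is an obstruction in $G$. If no slab has one, then Corollary \ref{cor:local} with $S=\emptyset$ shows that $G$ has none.
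\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deletion}]
A smallest deletion set is the union of smallest deletion sets for the components, so we may again take $G$ to be connected. Put $w=6k+17$, and call a slab of width $w$ {\em bad} if it contains an obstruction. We find all the bad slabs using Corollary \ref{cor:slab} and Lemma \ref{lem:mso}.

Greedily choose a maximal family of bad slabs whose ranges of levels are pairwise disjoint. If it has more than $k$ members, then $G$ has $k+1$ disjoint obstructions, and no set of at most $k$ vertices meets them all.

Otherwise, every bad slab shares a level with one of the at most $k$ chosen slabs. The bad slabs then occupy at most $3kw$ levels altogether. Let $G'$ be the subgraph of $G$ induced by these levels. Each component of $G'$ lies within $3kw$ consecutive levels, so $G'$ has treewidth $O(k^2)$ by Corollary \ref{cor:slab}.

Let $S$ be any set of at most $k$ vertices. If $G-S$ has an obstruction, then by Corollary \ref{cor:local} it has one in a slab of width $w$. That slab is bad, so the obstruction lies in $G'-S$. Conversely, an obstruction in $G'-S$ is an obstruction in $G-S$.

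It therefore suffices to find a smallest set $S\subseteq V(G')$ such that $G'-S$ has no obstruction, and to return it if $|S|\leq k$. We do this with Lemma \ref{lem:mso}. Every step takes time at most $n$ times a computable function of $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{als} S.~Arnborg, J.~Lagergren, and D.~Seese. Easy problems for tree-decomposable graphs. {\em J. Algorithms}, 12:308--340, 1991.

\bibitem{baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. {\em J. ACM}, 41:153--180, 1994.

\bibitem{bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. {\em SIAM J. Comput.}, 25:1305--1317, 1996.

\bibitem{cll} Y.-C. Chiu, K.-Y. Lai, and H.-I Lu. Improved algorithms for recognizing perfect graphs and finding shortest odd and even holes. arXiv:2207.07613.

\bibitem{cclsv} M.~Chudnovsky, G.~Cornu\'ejols, X.~Liu, P.~Seymour, and K.~Vu\v{s}kovi\'c. Recognizing Berge graphs. {\em Combinatorica}, 25:143--186, 2005.

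\bibitem{crst} M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas. The strong perfect graph theorem. {\em Ann. of Math.}, 164:51--229, 2006.

\bibitem{csss} M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl. Detecting an odd hole. {\em J. ACM}, 67, 2020.

\bibitem{cclvz} M.~Conforti, G.~Cornu\'ejols, X.~Liu, K.~Vu\v{s}kovi\'c, and G.~Zambelli. Odd hole recognition in graphs of bounded clique size. {\em SIAM J. Discrete Math.}, 20:42--48, 2006.

\bibitem{cook} L.~Cook. On recognition algorithms and structure of graphs with restricted induced cycles. arXiv:2312.11876.

\bibitem{courcelle} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. {\em Inform. and Comput.}, 85:12--75, 1990.

\bibitem{eppstein00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. {\em Algorithmica}, 27:275--291, 2000.

\bibitem{eppstein03} D.~Eppstein. Dynamic generators of topologically embedded graphs. In {\em Proc. SODA}, 2003.

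\bibitem{fhrv} S.~Fiorini, N.~Hardy, B.~Reed, and A.~Vetta. Planar graph bipartization in linear time. {\em Discrete Appl. Math.}, 156:1175--1180, 2008.

\bibitem{fgt} F.~V. Fomin, P.~A. Golovach, and D.~M. Thilikos. Contraction obstructions for treewidth. {\em J. Combin. Theory Ser. B}, 101:302--314, 2011.

\bibitem{gkst} P.~A. Golovach, S.~G. Kolliopoulos, G.~Stamoulis, and D.~M. Thilikos. Finding irrelevant vertices in linear time on bounded-genus graphs. In {\em Proc. SODA}, 2025. arXiv:1907.05940.

\bibitem{hhjkv} P.~Heggernes, P.~van 't Hof, B.~M.~P. Jansen, S.~Kratsch, and Y.~Villanger. Parameterized complexity of vertex deletion into perfect graph classes. {\em Theoret. Comput. Sci.}, 511:172--180, 2013.

\bibitem{hsu} W.-L. Hsu. Recognizing planar perfect graphs. {\em J. ACM}, 34:255--288, 1987.

\bibitem{kn} M.~Kami\'nski and N.~Nishimura. Finding an induced path of given parity in planar graphs in polynomial time. In {\em Proc. SODA}, 2012.

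\bibitem{mohar} B.~Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. {\em SIAM J. Discrete Math.}, 12:6--26, 1999.

\bibitem{sbk} S.~M. Salam, J.~Babu, and K.~Murali Krishnan. A local characterization for perfect plane near-triangulations. arXiv:1906.06200.

\end{thebibliography}
\end{document}
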